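\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Quoted}{Quoted Theorem}
\newtheorem*{Preview}{Theorem}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand\PP{{\mathbb P}}
\newcommand\Par{{\rm Par}}
\newcommand\inv{{\rm inv}}
\newcommand\Sym{{\rm Sym}}
\newcommand\rk{{\rm rk}\,}
\newcommand\calF{{\mathcal F}}
\newcommand\calH{{\mathcal H}}
\newcommand\calT{{\mathcal T}}
\newcommand\Fl{F\ell}
\newcommand\defn[1]{{\bf #1}}

\begin{document}

\title{Exact product formulae for quantum \\ $GL_n$ Belkale-Kumar coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson and Purbhoo stated that a Belkale-Kumar coefficient of a
$(d-1)$-step flag manifold is the product of $\binom d2$
Littlewood-Richardson numbers. This is false: there is a coefficient equal
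to $d!$ for which the product is $2^{\binom d2}$.

We prove an exact formula, valid in every degree of the quantum
Belkale-Kumar product. Each coefficient is the product of $\binom d2$
quantum Littlewood-Richardson numbers and of explicit ratios of binomial
coefficients. The ratios come from moduli spaces of parabolic bundles that
are projective lines.

It follows that the pairwise product is always an upper bound, that it
detects the coefficients equal to $0$ or $1$, and that it is exact unless
three pairwise numbers exceeding $1$ form a triangle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, and statement of results}

Fix positive integers $n_1,\ldots,n_d$ with sum $n$, and distinct points
$p_1,\ldots,p_s\in\PP^1$ with $s\geq 3$. We work over $\mathbb C$. Let
$0=V_0<V_1<\cdots<V_d$ be a flag in an $n$-dimensional space, with
$\dim V_i/V_{i-1}=n_i$. Its \defn{position} relative to a complete flag
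$F_\bullet$ is the word whose $t$th letter is the least $i$ such that
$V_i\cap F_{n-t+1}\neq V_i\cap F_{n-t}$. For $i<j$, let $\inv_{ij}(\pi)$
count the pairs of places in the word $\pi$ where a $j$ precedes an $i$.
The Schubert cell of $\pi$ has codimension $\sum_{i<j}\inv_{ij}(\pi)$.

A \defn{flagged bundle} is a vector bundle on $\PP^1$ with a complete flag
in its fibre at each $p_a$. A \defn{problem}
$\alpha=(e_1,\ldots,e_d;\ \pi^1,\ldots,\pi^s)$ consists of $d$ integers and
$s$ words, each word having $n_i$ letters $i$. A \defn{solution} of $\alpha$
in a flagged bundle $E$ is a flag of subbundles $V_1<\cdots<V_d=E$, in
position $\pi^a$ at $p_a$, such that $V_i/V_{i-1}$ has rank $n_i$ and degree
$e_i$. Put
\[
  \chi_{ij}=n_in_j+n_ie_j-n_je_i-\sum_a \inv_{ij}(\pi^a),\qquad i<j.
\]
When $\sum\chi_{ij}=0$, a general flagged bundle of rank $n$ and degree
$\sum e_i$ has finitely many solutions. Call their number $N(\alpha)$.

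If $\sum e_i=0$ then the general bundle is trivial, and $N(\alpha)$ is a
Gromov-Witten invariant of the flag manifold, with fixed marked points, of
degree $(-e_1,-e_1-e_2,\ldots)$. For $s=3$ these are the structure constants
of its quantum cohomology. If every $e_i$ is $0$, they are the ordinary
Schubert intersection numbers.

Call $\alpha$ \defn{balanced} if every $\chi_{ij}$ is $0$. The deformed
quantum product of Belkale and Kumar \cite{BK2} keeps $N(\alpha)$ when
$\alpha$ is balanced and replaces it by $0$ otherwise (see proposition
\ref{prop:balanced}). In degree zero this is their product from \cite{BK1}.

For $S\subset\{1,\ldots,d\}$, the \defn{deflation} $D_S\alpha$ is obtained by
discarding the letters, and the $e_i$, not indexed by $S$. Deflations of a
balanced problem are balanced. Write $N_{ij}=N(D_{\{i,j\}}\alpha)$. For $s=3$
this is a quantum Littlewood-Richardson number (lemma \ref{lem:shift}).

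In degree zero, \cite[Theorem 3]{KP} asserts that
$N(\alpha)=\prod_{i<j}N_{ij}$. Here is a counterexample.

\begin{Example}\label{ex:six}
Take $e_1=e_2=e_3=0$ and $\pi^1=\pi^2=\pi^3=123123123$. Every $\inv_{ij}$ is
$3$, so the problem is balanced. Each $N_{ij}$ is the number
$\int\sigma_{(2,1)}^3=2$ on $Gr(3,6)$, so their product is $8$. But
projecting to $Gr(3,9)$ gives
\[
  N(\alpha)=\int_{Gr(3,9)}\sigma_{(4,2)}^3\cdot\int_{Gr(3,6)}\sigma_{(2,1)}^3
  =3\cdot 2=6,
\]
by \cite{Richmond} or lemma \ref{lem:tower} below. The $3$ is the
multiplicity of the $27$-dimensional representation of $SL_3$ in its own
tensor square.\footnote{%
The gap is in the proof of \cite[Theorem 2]{KP}. The inverse map there passes
through an overlay of honeycombs, and the overlays $h\oplus h'$ and
$h'\oplus h$ coincide when $h$ and $h'$ have the same boundary. The puzzle
rule \cite[Theorem 1]{KP} does not depend on that theorem.}
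\end{Example}

To state what is true, fix $i$. The positions of the letters $i$ put
parabolic weights on each later block $j>i$ (\S\ref{sec:disassembly}). A
general semistable parabolic bundle with those weights is $S$-equivalent to a
sum of stable ones. Let $m_{ij}(\gamma)$ be the number of summands of numerical
type $\gamma$, and let $m_i(\gamma)=\sum_{j>i}m_{ij}(\gamma)$. Each type has a
moduli space $M(\gamma)$ with a theta line bundle $\Theta$. Let
$h_i(\gamma)=\dim H^0(M(\gamma),\Theta)$, which is again a Grassmannian
Gromov-Witten invariant.

\begin{Preview}[\ref{thm:exact}, in \S\ref{sec:disassembly}]
Let $\alpha$ be balanced. Then $N(\alpha)\neq0$ iff every $N_{ij}\neq0$, and
in that case
\[
  N(\alpha)=\prod_{i}\prod_\gamma
  \binom{h_i(\gamma)+m_i(\gamma)-1}{m_i(\gamma)}.
\]
\end{Preview}

Only one-dimensional moduli spaces can make this differ from the pairwise
product.

\begin{Preview}[\ref{thm:correction}, in \S\ref{sec:pairwise}]
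Let $\alpha$ be balanced, with every $N_{ij}\neq0$. Then
\[
  N(\alpha)=\prod_{i<j}N_{ij}\ \cdot\ \prod_i\
  \prod_{\delta:\ M(\delta)\cong\PP^1}
  \frac{\binom{k+m_i(\delta)}{k}}{\prod_{j>i}\binom{k+m_{ij}(\delta)}{k}},
\]
where $k=k_i(\delta)$ is the degree of $\Theta$ on $M(\delta)$.
\end{Preview}

In \S\ref{sec:rigid} we deduce that $N(\alpha)\leq\prod N_{ij}$, that
$N(\alpha)=1$ iff every $N_{ij}=1$, and that equality holds unless
$N_{ij},N_{il},N_{jl}>1$ for some $i<j<l$.

The idea of decomposing into stable summands and finding symmetric powers is
due to Derksen and Weyman \cite{DW}, for quivers. In degree zero, theorem
\ref{thm:exact} can also be assembled from their work, \cite{DSW} and
\cite{Richmond}. The factorization of Littlewood-Richardson numbers along a
Horn inequality \cite{KTT,DW} assumes that the inequality has coefficient
$1$, and example \ref{ex:six} shows the hypothesis is needed. Our proof
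replaces quivers by parabolic bundles, and so covers all degrees.

These results fall short of the main goal of the subject, a positive rule for
all Schubert structure constants in all Lie types. Hodges and Yin \cite{HY}
recently gave such a rule for ordinary cohomology in type $A$. I was not able
to do the same for the other types. Everything below concerns balanced
problems in type $A$.

\section{The quantum Belkale-Kumar product on $\Fl$}\label{sec:product}

Let $\Par(r,e)$ be the stack of flagged bundles of rank $r$ and degree $e$.
It is smooth and irreducible. Let $\calF(\alpha)$ be the stack of flagged
bundles equipped with a solution of $\alpha$. The subquotients
$A_i=V_i/V_{i-1}$ inherit complete flags, so there are maps
\[
  \prod_i\Par(n_i,e_i)\ \xleftarrow{\ \rm gr\ }\ \calF(\alpha)\
  \xrightarrow{\ f\ }\ \Par\Big(n,\sum e_i\Big).
\]
The map gr is a tower of stacks of extensions, with the flags ranging over
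Schubert cells. It is therefore smooth and surjective with irreducible fibres,
and $\calF(\alpha)$ is smooth and irreducible. When $\sum\chi_{ij}=0$, the
number $N(\alpha)$ is the degree of $f$, taken to be $0$ if $f$ is not
dominant.

For $i<j$, let $\calH(A_i,A_j)\subset{\mathcal Hom}(A_i,A_j)$ be the subsheaf
defined by the following condition at each $p_a$. The flag step of $A_i$
belonging to a letter $i$ must map into the flag step of $A_j$ spanned by the
letters $j$ to its right in $\pi^a$. This imposes $\inv_{ij}(\pi^a)$
conditions, so
\[
  \chi\big(\calH(A_i,A_j)\big)=\chi_{ij}.
\]

Let $\calT\subset{\mathcal End}(E)/{\mathcal End}(E,V_\bullet)$ be the subsheaf
of sections tangent to the Schubert cell at each $p_a$. By standard
deformation theory, the differential of $f$ has kernel $H^0(\calT)$ and
cokernel $H^1(\calT)$. Choosing at each $p_a$ a basis adapted to both flags,
we see that $\calT$ is filtered with graded pieces $\calH(A_i,A_j)$. More
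precisely, call a set $U$ of pairs $i<j$ an \defn{upper set} if it is closed
under decreasing $i$ and increasing $j$. Each upper set $U$ gives a quotient
of $\calT$ whose graded pieces are indexed by $U$.

Let $U_l=\{(i,j): i\leq l<j\}$, and write $\chi(U)=\sum_{(i,j)\in U}\chi_{ij}$.
In our notation, the deformed product of \cite{BK2} keeps $N(\alpha)$ exactly
when $\chi(U_l)=0$ for every $l$.

\begin{Proposition}\label{prop:balanced}
If $N(\alpha)\neq0$ and $\chi(U_l)=0$ for all $l$, then $\alpha$ is balanced.
\end{Proposition}

\begin{proof}
The map $f$ is dominant, hence smooth at a general point, so there
$H^1(\calT)=0$. On a curve, every quotient of $\calT$ then has vanishing
$H^1$. So $\chi(U)\geq0$ for every upper set $U$. Since
\[
  \chi(U_l\cap U_{l'})+\chi(U_l\cup U_{l'})=\chi(U_l)+\chi(U_{l'})=0,
\]
we get $\chi(U_l\cap U_{l'})=0$. That is, each sum
$R(i,j)=\sum_{i'\leq i,\ j'\geq j}\chi_{i'j'}$ with $i<j$ vanishes. Finally
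\[
  \chi_{ij}=R(i,j)-R(i-1,j)-R(i,j+1)+R(i-1,j+1)=0. \qedhere
\]
\end{proof}

To \defn{shift} a problem at $p_a$, move the last letter of $\pi^a$ to the
front, and add $1$ to the $e_j$ indexed by that letter. This operation is
standard; see \cite{Belkale}.

\begin{Lemma}\label{lem:shift}
A shift changes neither the $\chi_{ij}$ nor $N(\alpha)$. On each deflation it
induces either a shift or the identity.
\end{Lemma}

\begin{proof}
Replace $E$ by the sheaf $E'$ of sections allowed a simple pole at $p_a$ along
$F_1$. Give its fibre the flag $F_2/F_1<\cdots<F_n/F_1<E'_{p_a}$. This is an
isomorphism $\Par(n,e)\to\Par(n,e+1)$, and subbundles correspond under
saturation. A subbundle gains one in degree exactly when its fibre contains
$F_1$, and the position word is rotated as described. So $N(\alpha)$ is
unchanged. The other statements are immediate from the definitions.
\end{proof}

Shifting, and unshifting, lets us make any problem have total degree $0$.
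So for $s=3$, each number $N$ of a two-letter problem is a structure constant
of the quantum cohomology of a Grassmannian. These count two-step puzzles
\cite{BKT,BKPT}.

Let $\alpha^{(i)}$ be the two-letter problem obtained from
$D_{\{i,\ldots,d\}}\alpha$ by merging all letters greater than $i$, and adding
their degrees. In degree zero, the next lemma is due to Richmond
\cite{Richmond}.

\begin{Lemma}\label{lem:tower}
If $\alpha$ is balanced, then
$N(\alpha)=N(\alpha^{(1)})\,N(D_{\{2,\ldots,d\}}\alpha)$. Hence
$N(\alpha)=\prod_{i<d}N(\alpha^{(i)})$.
\end{Lemma}

\begin{proof}
A solution of $\alpha$ in $E$ is a solution $V_1$ of $\alpha^{(1)}$, together
with a solution of $D_{\{2,\ldots,d\}}\alpha$ in the flagged bundle $E/V_1$.
Both problems are balanced. For general $E$, each $V_1$ gives a general point
of $\calF(\alpha^{(1)})$. Since gr is dominant, $E/V_1$ is then a general
flagged bundle.
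\end{proof}

\section{Parabolic bundles and their disassembly}\label{sec:disassembly}

Consider a balanced problem with letters $1,2$ and ranks $m,r$. After shifting,
assume that every word ends in $1$. If a letter $2$ has $\mu$ letters $1$ to
its right, give the corresponding flag step of $A_2$ the \defn{weight}
$-\mu/m$. The weights lie in $[-1,0)$, and smaller subspaces have weakly larger
weights. Forgetting the steps between equal weights makes $A_2$ a parabolic
bundle. Its parabolic degree is its degree plus the sum of its weights.

If $S$ is a subquotient bundle of $A_2$, with the induced weights, then
Riemann-Roch gives
\begin{equation}\label{eqn:slope}
  \chi\big(\calH(A_1,S)\big)=m\,\big({\rm pardeg}\,S-\kappa\,\rk S\big),
  \qquad \kappa=\frac{e_1}{m}-1.
\end{equation}
In particular $A_2$ has slope $\kappa$.

Keep $m$ and $e_1$ fixed. A \defn{type} $\gamma$ consists of a rank, a degree,
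and a multiset of weights in $\frac1m{\mathbb Z}\cap[-1,0)$ at each $p_a$, such
that the slope is $\kappa$. Types can be added. Reading the recipe above
backwards, a type determines a balanced two-letter problem. Let $h(\gamma)$ be
its number $N$.

We use two known results.

\begin{Quoted}[Mehta-Seshadri \cite{MS}, Pauly \cite{Pauly},
  Teleman \cite{Teleman}]
The semistable parabolic bundles of type $\gamma$ have a moduli space
$M(\gamma)$. If nonempty, it is a normal irreducible projective variety, and is
a GIT quotient of a smooth irreducible variety by a general linear group. Its
points are the direct sums of stable parabolic bundles of slope $\kappa$ with
total type $\gamma$. The line bundle
$B\mapsto\det R\Gamma(\calH(A_1,B))^{-1}$ descends to an ample line bundle
$\Theta$ on $M(\gamma)$, and has the same global sections on $M(\gamma)$ as on
the stack of all flagged bundles.
\end{Quoted}

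\begin{Quoted}[Witten \cite{Witten}, Belkale \cite{Belkale}]
$h(\gamma)=\dim H^0(M(\gamma),\Theta)$.
\end{Quoted}

(The second is usually stated for the moduli of the subbundle. Dualizing $E$
gives this form.)

Let $\beta$ be a type with $M(\beta)$ nonempty. There are finitely many ways to
write $\beta$ as a sum of types. For each, the points whose stable summands
have those types form a constructible subset of $M(\beta)$. Exactly one of
these subsets is dense. Call the corresponding expression
$\beta=\sum_\gamma m_\gamma\gamma$ the \defn{stable decomposition} of $\beta$.

\begin{Proposition}\label{prop:sym}
Direct sum gives an isomorphism
$\prod_\gamma\Sym^{m_\gamma}M(\gamma)\to M(\beta)$, and
\[
  h(\beta)=\prod_\gamma\binom{h(\gamma)+m_\gamma-1}{m_\gamma}.
\]
\end{Proposition}

\begin{proof}
Direct sum is a morphism $\Sigma:\prod_\gamma M(\gamma)^{m_\gamma}\to M(\beta)$
of projective varieties. It is dominant, hence surjective. Its fibres are
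finite, because the stable summands of a point can be grouped in only finitely
many ways.

A general point of $M(\beta)$ has exactly $\sum m_\gamma$ stable summands. So
every coordinate of a preimage is stable, and the preimage is unique up to the
group $\mathfrak S=\prod_\gamma S_{m_\gamma}$. The induced map from
$\prod\Sym^{m_\gamma}M(\gamma)$ is thus finite and birational. Since $M(\beta)$
is normal, it is an isomorphism.

The determinant of cohomology is multiplicative on direct sums, so
$\Sigma^*\Theta$ is the exterior tensor product of the $\Theta$s. It has two
$\mathfrak S$-linearizations: one from being a pullback, and one from permuting
the factors. They differ by a character of $\mathfrak S$. In both, a
transposition acts trivially on the fibre at a point where the two transposed
coordinates agree. So the character is trivial, and
\[
  H^0(M(\beta),\Theta)=\bigotimes_\gamma\Sym^{m_\gamma}H^0(M(\gamma),\Theta).
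\]
Now take dimensions.
\end{proof}

Return to a balanced problem $\alpha$ with $d$ letters, and fix $i<d$. Shift
$D_{\{i,\ldots,d\}}\alpha$ until every word ends in $i$. Let block $i$ play the
role of block $1$ above. Each block $j>i$ then acquires a type $\beta_{ij}$,
whose slope is $\kappa$ by \eqref{eqn:slope} and $\chi_{ij}=0$. Put
$\beta_i=\sum_{j>i}\beta_{ij}$, and write $h_i$ for the function $h$ at this
stage. By lemma \ref{lem:shift},
\[
  h_i(\beta_{ij})=N_{ij},\qquad h_i(\beta_i)=N(\alpha^{(i)}).
\]
When $M(\beta_{ij})$ is nonempty, let
$\beta_{ij}=\sum_\gamma m_{ij}(\gamma)\,\gamma$ be its stable decomposition.
This defines the numbers used in the introduction.

\begin{Lemma}\label{lem:union}
Suppose $N(\alpha)\neq0$. Then every $M(\beta_{ij})$ is nonempty, the sum map
$\prod_{j>i}M(\beta_{ij})\to M(\beta_i)$ is finite and surjective, and the
stable decomposition of $\beta_i$ is $\sum_\gamma m_i(\gamma)\,\gamma$.
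\end{Lemma}

\begin{proof}
By lemma \ref{lem:tower}, $h_i(\beta_i)\neq0$. So $M(\beta_i)$ is nonempty, and
a general flagged bundle $B$ of type $\beta_i$ is semistable.

By the same lemma, $B$ has a solution of the shifted problem on the letters
$i+1,\ldots,d$. Its subquotients have the types $\beta_{ij}$, all of slope
$\kappa$. They are therefore semistable, and $B$ is $S$-equivalent to their
direct sum. So the sum map is dominant, hence surjective. It is finite as in
proposition \ref{prop:sym}.

A general point of the product therefore maps to a general point of
$M(\beta_i)$. Comparing stable summands gives the last claim.
\end{proof}

\begin{Theorem}\label{thm:exact}
Let $\alpha$ be balanced. Then $N(\alpha)\neq0$ iff every $N_{ij}\neq0$, and in
that case
\[
  N(\alpha)=\prod_{i}\prod_\gamma
  \binom{h_i(\gamma)+m_i(\gamma)-1}{m_i(\gamma)},\qquad
  N_{ij}=\prod_\gamma\binom{h_i(\gamma)+m_{ij}(\gamma)-1}{m_{ij}(\gamma)}.
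\]
\end{Theorem}

\begin{proof}
Suppose $N(\alpha)\neq0$. Both formulae follow from lemma \ref{lem:tower},
lemma \ref{lem:union} and proposition \ref{prop:sym}. The first shows that
$h_i(\gamma)\geq1$ whenever $m_i(\gamma)\geq1$. The second then gives
$N_{ij}\neq0$.

Conversely, suppose every $N_{ij}\neq0$. The map $f$ for
$D_{\{i,j\}}\alpha$ is generically \'etale, and its sheaf $\calT$ is
$\calH(A_i,A_j)$. So that sheaf has no cohomology for general $A_i,A_j$. Choose
$A_1,\ldots,A_d$ general, and take any point of $\calF(\alpha)$ above them.
There $\calT$ is filtered by sheaves with no cohomology. So $f$ is \'etale at
that point, and $N(\alpha)\neq0$.
\end{proof}

\section{Relation to the pairwise product}\label{sec:pairwise}

The two formulae in theorem \ref{thm:exact} can differ only through a type that
occurs more than once. Such types are very restricted.

\begin{Proposition}\label{prop:repeated}
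If $\gamma$ occurs at least twice in a stable decomposition, then $M(\gamma)$
is a point or $\PP^1$.
\end{Proposition}

\begin{proof}
Let the decomposition be that of $\beta$, with $K$ summands in all. The map
$\Sigma$ in proposition \ref{prop:sym} is surjective, so every point of
$M(\beta)$ has at least $K$ stable summands. Hence $M(2\gamma)$ has no stable
point: adding the other summands to it would give a point with only $K-1$.

On the other hand, $M(2\gamma)$ contains a sum of two stable bundles of type
$\gamma$. Applying the same surjectivity to $2\gamma$, its stable decomposition
must be $\gamma+\gamma$. So a general parabolic bundle of type $2\gamma$ is an
extension of two of type $\gamma$.

Let $\langle\ ,\ \rangle$ be the Euler form on parabolic bundles, and let
$g=\dim M(\gamma)$. Stable bundles have only scalar automorphisms, so the stack
of parabolic bundles of type $\gamma$ has dimension
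$-\langle\gamma,\gamma\rangle=g-1$. The stack of type $2\gamma$ then has
dimension $4(g-1)$, and the stack of extensions has dimension $3(g-1)$. The
latter dominates the former, so $g\leq1$.

The general vector bundle of given rank and degree on $\PP^1$ is unique up to
isomorphism. So $M(\gamma)$ is dominated by a product of flag manifolds. A
normal projective unirational curve is $\PP^1$.
\end{proof}

\begin{Theorem}\label{thm:correction}
Let $\alpha$ be balanced, with every $N_{ij}\neq0$. Then
\[
  N(\alpha)=\prod_{i<j}N_{ij}\ \cdot\ \prod_i\
  \prod_{\delta:\ M(\delta)\cong\PP^1}
  \frac{\binom{k+m_i(\delta)}{k}}{\prod_{j>i}\binom{k+m_{ij}(\delta)}{k}},
\]
where $k=k_i(\delta)\geq1$ is the degree of $\Theta$ on $M(\delta)$. The factor
of $(i,\delta)$ is less than $1$ if $\delta$ occurs in two different
$\beta_{ij}$, and equals $1$ otherwise.
\end{Theorem}

\begin{proof}
Divide the first formula of theorem \ref{thm:exact} by the product of the
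second. A type with $m_i(\gamma)\leq1$ contributes $1$. For any other type, use
lemma \ref{lem:union} and proposition \ref{prop:repeated}. If $M(\gamma)$ is a
point, then $h_i(\gamma)=1$ and the contribution is again $1$. If
$M(\gamma)\cong\PP^1$, then $h_i(\gamma)=k+1$, with $k\geq1$ because $\Theta$ is
ample. This gives the stated factor.

For the last sentence, let $H$ be a vector space of dimension $k+1\geq2$. The
multiplication map $\Sym^aH\otimes\Sym^bH\to\Sym^{a+b}H$ is surjective, and is
injective only if $a=0$ or $b=0$.
\end{proof}

\begin{Example}
Let $s=3$, let every $e_i$ be $0$, and let each word be $12\cdots d$ repeated
three times. As in example \ref{ex:six}, every $N_{ij}$ is $2$. For fixed $i$,
the types $\beta_{ij}$ are all equal. Since $N_{ij}=2$, their common stable
decomposition has exactly one summand with $h_i\neq1$, and it has $h_i=2$. That
summand occurs $d-i$ times in $\beta_i$. Hence
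\[
  N(\alpha)=\prod_{i<d}(d-i+1)=d!,\qquad\text{whereas}\qquad
  \prod_{i<j}N_{ij}=2^{\binom d2}.
\]
\end{Example}

\section{Rigid coefficients}\label{sec:rigid}

Call a balanced problem \defn{rigid} if $N(\alpha)=1$. In degree zero, the rigid
problems index the regular faces of the Littlewood-Richardson cone
\cite{Ressayre,KP}. The pairwise numbers still detect them, in every degree.

\begin{Theorem}\label{thm:rigid}
Let $\alpha$ be balanced, with every $N_{ij}\neq0$.
\begin{enumerate}
\item We have
  $\displaystyle\prod_{i<d}\ \max_{j>i}N_{ij}\ \leq\ N(\alpha)\ \leq\
  \prod_{i<j}N_{ij}$.
  In particular, $\alpha$ is rigid iff every $D_{\{i,j\}}\alpha$ is rigid.
\item If there are no $i<j<l$ with $N_{ij}$, $N_{il}$ and $N_{jl}$ all greater
  than $1$, then $N(\alpha)=\prod_{i<j}N_{ij}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The upper bound is part of theorem \ref{thm:correction}. The lower bound
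follows from theorem \ref{thm:exact}, because $\binom{h+m-1}{m}$ is weakly
increasing in $m$ when $h\geq1$.

(2) Suppose the upper bound is strict. Then for some $i<j<l$, a type $\delta$
with $M(\delta)\cong\PP^1$ occurs in both $\beta_{ij}$ and $\beta_{il}$. Theorem
\ref{thm:exact} gives $N_{ij},N_{il}\geq2$. We show that $N_{jl}\geq2$ as well.

By theorem \ref{thm:exact}, $N(D_{\{i,j,l\}}\alpha)\neq0$. So by lemma
\ref{lem:union}, the sum map
\[
  \Sigma:\ M(\beta_{ij})\times M(\beta_{il})\ \longrightarrow\
  M=M(\beta_{ij}+\beta_{il})
\]
is finite and surjective. A general point of the source has a summand of type
$\delta$ in each factor, and these two summands are not isomorphic. Exchanging
them gives a second point with the same image. So $\deg\Sigma\geq2$.

Write $M$ as the GIT quotient of a smooth irreducible variety $R$ by a general
linear group. The field ${\mathbb C}(M)$ is algebraically closed in
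${\mathbb C}(R)$. Indeed, over an affine open subset of $M$, an element algebraic
over ${\mathbb C}(M)$ becomes integral after multiplying by an invariant. It is
then regular because $R$ is normal, and invariant because the group is connected.

Let $R'\to R$ be the bundle of refinements of the parabolic flags to complete
flags. Its fibres are products of flag manifolds, so ${\mathbb C}(M)$ is also
algebraically closed in ${\mathbb C}(R')$.

Now suppose $N_{jl}=1$. The flagged bundle at a general point of $R'$ then has a
unique solution of the shifted problem on the letters $j,l$. Taking its
subbundle and quotient gives a rational map
$R'\dashrightarrow M(\beta_{ij})\times M(\beta_{il})$ over $M$. This map is
dominant, since $R'\to M$ is dominant and $\Sigma$ is finite. It embeds a proper
finite extension of ${\mathbb C}(M)$ into ${\mathbb C}(R')$, a contradiction.
\end{proof}

\begin{Remark}
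In \cite{KP}, the product formula is applied to show that a nonzero
Belkale-Kumar coefficient equals $1$ on the full flag manifold, and more
generally when every $n_i\leq2$. These applications need only the upper bound in
theorem \ref{thm:rigid}(1), so they remain valid.
\end{Remark}

\end{document}
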